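\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal Sensitivity to keV Sterile Neutrinos in Rhenium and Tritium Beta Decays with Unknown Energy Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A keV sterile neutrino, a candidate for dark matter, would add a kink to the beta spectra of Rhenium 187 and Tritium. The relative size of the kink, $\tan^2\zeta$, is expected to be far below the accuracy to which electron energy losses are known. We find the best possible sensitivity when the loss distribution is arbitrary, varies smoothly with the incident energy, and is known only through $N_c$ monoenergetic calibration electrons. For $N$ decays and $N^{1/7}\ll N_c\ll N$, the optimal error on $\tan^2\zeta$ at good resolution is $C\,N^{-1/3}N_c^{-1/6}$, with $C$ given in closed form. We construct a statistic that approaches this error and prove that no other test or calibration plan does better. The calibration statistics therefore set no floor on the mixing. Almost all of the calibration should be done at the endpoint energy. In an exactly calculable example, $10^{15}$ decays and $10^9$ calibration electrons give an error of $2\times10^{-6}$, with no model for the shape of the losses.
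\end{abstract}
\maketitle

\section{Introduction}

The Standard Model contains no dark matter (DM) particle. A sterile neutrino with a mass of a few keV is one of the simplest additions that could provide it \cite{white}. If it mixes with the electron neutrino through an angle $\zeta$, it is emitted in beta decay and leaves a kink in the electron spectrum \cite{shrock}.

De Vega, Moreno, Moya de Guerra, Ram\'on Medrano and S\'anchez \cite{dv} computed the ratio $\mathcal R$ of the sterile to the active contribution for Rhenium 187 and Tritium. They found an almost flat plateau $\mathcal R\sim\tan^2\zeta$ below the kink and recommended a search at low electron energy. They estimated that $N>1/\mathcal R^2$ decays are needed, and left systematic errors aside.

Later studies showed that these errors decide the reach. Mertens et al.\ \cite{fit} found a statistical sensitivity near $10^{-8}$ for about $10^{18}$ Tritium decays. It survives smooth parametrized corrections, but uncorrelated errors were identified as a main obstacle. A wavelet analysis \cite{wave} needs no detailed shape model and reaches $4\times10^{-7}$ to $10^{-6}$, provided that the distortions are smooth and the resolution is very good. The KATRIN collaboration now projects a statistical reach of about $10^{-6}$ with the TRISTAN detector, degraded by a factor of 10--50 by systematic effects \cite{katrin}. Calorimetric searches are also under way \cite{life}.

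These projections assume either a model of the response or a smooth distortion. Energy losses need not fit either assumption: they contain lines, edges and tails from scattering in the source, on walls and in the detector. Unmodelled scattering contributed to the false 17 keV neutrino signal \cite{wn}. The response can be measured with monoenergetic electrons \cite{troitsk}, but such a sample is many orders of magnitude smaller than the data.

In this work we determine how much calibration is needed when nothing is assumed about the shape of the losses. We obtain the optimal sensitivity, including its constant, and a matching impossibility bound. To our knowledge neither was known.

The tools have a long history. Optimal event weights were applied to the Tritium kink in Ref.~\cite{lt}, and fits with templates of finite statistics were treated in Ref.~\cite{bb}. Deconvolution with a separately sampled error distribution is studied in Refs.~\cite{joh,drt}, where the goal is the underlying density or its quantiles. The location of a singularity from indirect data is studied in Ref.~\cite{gtz}. Our filter is of Wiener type, and our bound uses the standard method of a least favourable submodel \cite{bkrw}.

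Section II recalls the spectra. Section III describes the losses and shows how to cancel them. Section IV states and derives the optimal sensitivity. Sections V and VI apply it to Rhenium and Tritium, and Section VII gives our conclusions. We set $\hbar=c=1$.

\section{Dark matter and keV sterile neutrinos in beta decay}

X-ray observations restrict the mixing of sterile neutrino DM to well below $10^{-7}$, but they rely on its abundance and decay modes \cite{white,katrin}. A beta decay search needs neither input.

Let $m$ be the sterile mass, $Q$ the endpoint energy and $x=Q-T_e$ the distance of the electron kinetic energy from the endpoint. We neglect the active masses, absorb $\cos^2\zeta$ in $N$, and put $t=\tan^2\zeta$. The spectrum of Ref.~\cite{dv} is
\begin{equation}
\frac{dN}{dx}=N\,[S_0(x)+t\,S_m(x)],\qquad S_0(x)=x^2A(x)\,\theta(x),\qquad \int_0^Q S_0\,dx=1 .
\end{equation}
The factor $A$ contains the electron phase space and the Fermi functions. It is smooth and positive for $0\le x<Q$, and we write $A_0=A(0)$. For Tritium,
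\begin{equation}
\mathcal R=t\,\frac{S_m}{S_0}=t\,\sqrt{1-\frac{m^2}{x^2}}\;\theta(x-m).
\end{equation}
For Rhenium there is a further factor $1-m^2/(x^2+\Lambda)$, where $\Lambda=p_e^2F_1/F_0\simeq0.14\,m_e^2$ \cite{dv}. It differs from one by less than $2\times10^{-4}$ and we drop it. In both cases $S_m\le S_0$ and
\begin{equation}\label{kappa}
S_m(x)=\kappa\,(x-m)_+^{1/2}+O\big((x-m)_+^{3/2}\big),\qquad \kappa=S_0(m)\sqrt{2/m}.
\end{equation}
The active spectrum thus opens as a square and the sterile spectrum as a square root. Our results follow from this difference.

\section{Energy losses and calibration}

An electron emitted at $x$ is recorded at $y=x+\Delta$. The loss $\Delta$ is distributed according to a nonnegative measure $\mu(d\Delta|x)$, whose total mass is the detection efficiency. We use events with $y\le Y$, where $m<Y<Q$. Apparent energy gains are bounded, so that only $x\le X<Q$ contribute. The data are Poisson distributed with density $N[f(y)+t\,g(y)]$. Here $f$ is defined by
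\begin{equation}\label{fdef}
\int\psi(y)f(y)\,dy=\int_0^X dx\,S_0(x)\int\mu(d\Delta|x)\,\psi(x+\Delta)
\end{equation}
for every weight $\psi$, and $g$ is defined likewise with $S_m$.

A calibration plan is a list of energies $x_j$ and exposures $N_j$, with $\sum_jN_j=N_c$. Run $j$ records losses with Poisson mean $N_j\,\mu(d\Delta|x_j)$. We take $S_0$, $N$ and the $N_j$ as known, and comment on this in Section IV.

Two extreme cases are immediate. If $\mu$ is known, the Fisher information for $t$ is $N\int g^2/f\le N$. The condition $N>1/t^2$ of Ref.~\cite{dv} is therefore necessary.

If $\mu$ is entirely arbitrary, divide it by $1+t\,g/f$, evaluated at $x+\Delta$. The new response with mixing $t$ gives exactly the same beta spectrum as $\mu$ without mixing. Since $g\le f$, the calibration rates change by a fraction of at most $t$. For two Poisson experiments with means $\lambda$ and $\lambda'$, define $\chi^2=\int(\lambda'-\lambda)^2/\lambda$. By Pinsker's inequality,
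\begin{equation}\label{pinsker}
\text{power}-\text{false-alarm probability}\le\sqrt{\chi^2/2}
\end{equation}
for any test. Here $\chi^2\le t^2N_c$, so there is a floor at $t\sim N_c^{-1/2}$, however large $N$ is.

The response that produces this floor has a kink at a fixed \emph{recorded energy}. Atomic lines and edges lie instead at a fixed \emph{loss}, and their strengths vary slowly with the incident energy. We therefore assume
\begin{equation}\label{smooth}
\|\partial_x^{\,r}\mu(\cdot|x)\|\le M_r,\qquad 0\le x\le X,\quad r=0,1,2,\dots,
\end{equation}
where $\|\cdot\|$ is the total variation norm. The dependence on $\Delta$ is unrestricted, and the analysis will not use the values of the $M_r$.

For a detector behind an accelerating electrode, Eq.~(\ref{smooth}) can be enforced. Scan the acceleration energy $E_a$ with a smooth density $\rho$ of bounded support, and subtract $E_a$ from each recorded energy. An arbitrary detector response $\mu_d$ then becomes $\int\rho(x-x')\,\mu_d(d\Delta|x')\,dx'$, which obeys Eq.~(\ref{smooth}) with $M_r=\int|\rho^{(r)}|$. Such a scan was proposed against digitizer nonlinearities in Ref.~\cite{dolde}.

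The cancellation of the losses is simplest when $\mu$ does not depend on $x$. For any bounded weight $\psi$, define
\begin{equation}\label{Dsimple}
\varphi(\Delta)=\int\psi(x+\Delta)S_0(x)\,dx,\qquad
D=\frac1N\sum_{\rm decays}\psi(y_i)-\frac1{N_c}\sum_{\rm calib.}\varphi(\Delta_i).
\end{equation}
Equation (\ref{fdef}) gives $\int\psi f=\int\varphi\,d\mu$. Hence, exactly and for every $\mu$,
\begin{equation}\label{exact}
\langle D\rangle=t\int\psi\,g\,dy,\qquad
{\rm Var}\,D\,\big|_{t=0}=\frac1N\int\psi^2f\,dy+\frac1{N_c}\int\varphi^2d\mu .
\end{equation}
If $\psi$ oscillates with wave number $k$, the quadratic endpoint makes $\varphi$ smaller than $\psi$ by a factor $2A_0/k^3$. The signal falls only as $k^{-3/2}$. A rapidly oscillating weight therefore suppresses the calibration noise faster than it suppresses the kink.

\section{Energy losses and sterile neutrino mixing}

\subsection{The optimal sensitivity}

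Our test will be valid for responses that obey only Eq.~(\ref{smooth}). To evaluate its power, we let the true response be a peak plus a continuum:
\begin{equation}\label{regular}
\mu(d\Delta|x)=a(x)\,G_w(d\Delta)+q(\Delta|x)\,d\Delta .
\end{equation}
Here $a>0$ is smooth, and $G_w$ is a fixed probability distribution $G$ of bounded support, scaled by a width $w$. The continuum $q$ vanishes for $\Delta<0$ and is bounded, as are its $x$ derivatives. It is bounded away from zero for $m/2\le\Delta\le Y$ and small $x$, and $q(\Delta|0)$ is continuous at $\Delta=m$. The efficiency stays below one. We call such a response regular.

Write $f_m=f(m)$, $a_m=a(m)$ and $q_m=q(m|0)$, and let a hat denote the Fourier transform. Define
\begin{equation}\label{master}
K=\left(\frac{4A_0^2\,q_m\,N}{f_m\,N_c}\right)^{1/6},\qquad
\frac1{\sigma_*^2}=\frac{N\kappa^2a_m^2}{4f_mK^2}\,I(Kw),\qquad
I(\tau)=\int_0^\infty\frac{k^3\,|\hat G(\tau k)|^2}{1+k^6}\,dk .
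\end{equation}
We consider the limit
\begin{equation}\label{limit}
N\to\infty,\qquad N^{1/7+\epsilon}\le N_c\le N^{1-\epsilon},\qquad Kw\to\tau<\infty,
\end{equation}
for some $\epsilon>0$. Fix the mass $m$, a regular response $\mu$, and numbers $Z_0>0$ and $\eta>0$. The following two statements show that $\sigma_*$ is the optimal error on $t$.

(a) \emph{There are a calibration plan and a statistic $Z$ with the following properties. At $t=0$, $Z$ tends to a standard normal variable, uniformly over all responses that obey Eq.~(\ref{smooth}) and have $f$ bounded away from zero near $m$. At $t=Z_0\sigma_*$ and response $\mu$, $Z$ is asymptotically normal with unit variance and mean at least $(1-\eta)Z_0$. This remains true if $q$ is altered by a uniformly vanishing amount with bounded $x$ derivatives.}

(b) \emph{There is such an altered response $\mu'$ for which the following holds, whatever the calibration plan. Any test with false-alarm probability $\alpha$ at $(t=0,\mu)$ has power at most $\Phi\big((1+\eta)Z_0-Z_\alpha\big)+o(1)$ at $(t=Z_0\sigma_*,\mu')$.}

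Here $\Phi$ is the normal distribution function and $\Phi(Z_\alpha)=1-\alpha$. Since $I(0)=\pi/(3\sqrt3)$, a peak narrow compared with $1/K$ gives
\begin{equation}\label{law}
\boxed{\;\sigma_*=\frac{C}{N^{1/3}N_c^{1/6}},\qquad
C=\left(\frac{6\sqrt3\,m}{\pi}\right)^{1/2}\frac{(2A_0f_m)^{1/3}\,q_m^{1/6}}{a_m\,S_0(m)}\;}
\end{equation}

In the derivation we set $Q=1$ and $u=y-m$. The conditions (\ref{limit}) imply $K\to\infty$ and $K/N_c\to0$. We will use the decomposition
\begin{equation}\label{gsplit}
g=\kappa a_m\,(u_+^{1/2}*G_w)+g_1,\qquad g_1=g_a*G_w+g_b .
\end{equation}
The function $g_a=aS_m-\kappa a_mu_+^{1/2}$ is Lipschitz by Eq.~(\ref{kappa}). So is $g_b(y)=\int S_m(y-\Delta)\,q(\Delta|y-\Delta)\,d\Delta$, because $S_m'$ is integrable. Both vanish for $u<0$, and we extend them beyond the analysis range as Lipschitz functions of compact support. Similarly, $f$ is uniformly Lipschitz, and it is bounded away from zero on $[m/2,Y]$. Finally, for $k\ne0$ the Fourier transform of $u_+^{1/2}$ has squared modulus $\pi/(4|k|^3)$.

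\subsection{A statistic that attains it}

Choose an integer $n\ge4$ with $n+3>6/\epsilon$, so that $N/K^{n+3}\to0$. For a smooth function $\Omega$ of compact support, put
\begin{equation}
\psi_r(y)=K^{-r}\,\Omega^{(n-r)}(Ku),\qquad r=0,\dots,n,\qquad \psi=\psi_0 .
\end{equation}
Then $\psi_r'=\psi_{r-1}$. We integrate Eq.~(\ref{fdef}) by parts $n$ times in $x$, at fixed $\Delta$. Using $S_0(0)=S_0'(0)=0$ and Eq.~(\ref{smooth}), we find
\begin{equation}\label{parts}
\int\psi f\,dy=\sum_{r=2}^{n-1}(-1)^{r+1}\int\psi_{r+1}(\Delta)\;\partial_x^{\,r}\big[S_0(x)\,\mu(d\Delta|x)\big]_{x=0}+O(K^{-n}).
\end{equation}
Apart from the remainder, only the response to electrons at the endpoint enters.

We calibrate at $x_j=jb$, with $j=0,\dots,n-3$ and $b=K^{-1/2}$. We take $N_j=bN_c$ for $j\ge1$, and give the remaining exposure $N_0=N_c[1-o(1)]$ to the endpoint itself. With $\ell_j$ the Lagrange polynomials of these nodes, define
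\begin{align}
\varphi_j(\Delta)&=\sum_{r=2}^{n-1}(-1)^{r+1}(\ell_jS_0)^{(r)}(0)\;\psi_{r+1}(\Delta),\\
D&=\frac1N\sum_{\rm decays}\psi(y_i)-\sum_j\frac1{N_j}\sum_{{\rm run}\ j}\varphi_j(\Delta_i).
\end{align}
Let $\hat V$ be the sum of the squares of all single-event contributions to $D$. Our statistic is $Z=D/\sqrt{\hat V}$.

At $t=0$, the mean of $D$ is Eq.~(\ref{parts}) with $\mu$ replaced in the sum by the interpolation error $\mu-\sum_j\ell_j\,\mu(\cdot|x_j)$. Interpolation reproduces polynomials of degree $n-3$, and $\ell_j^{(i)}(0)=O(b^{-i})$. By Taylor's formula, the $i$th derivative of the error at $x=0$ has norm $O(b^{n-2-i})$. Term $r$ involves only $i\le r-2$, so it is $O(K^{-r-1}b^{n-r})$. Hence $\langle D\rangle=O(K^{-2-n/2})$.

The variance $V$ of $D$ is at least $\int\psi^2f/N$, which is at least a constant times $1/(KN)$. Therefore $\langle D\rangle^2/V=O(N/K^{n+3})\to0$.

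Next, $(\ell_jS_0)''(0)=2A_0\delta_{j0}$ and $(\ell_jS_0)^{(r)}(0)=O(b^{2-r})$. It follows that
\begin{equation}\label{phisize}
\varphi_j=-2A_0\,\delta_{j0}\,\psi_3+O(K^{-7/2}),
\end{equation}
with support within $O(1/K)$ of $\Delta=m$. A single event contributes at most $O(1/N)$ or $O(K^{-3}/N_c)$ to $D$. Relative to $\sqrt V$ this is $O(\sqrt{K/N_c})$, which tends to zero. All cumulants of $D/\sqrt V$ beyond the second therefore vanish in the limit, and $\hat V/V\to1$ in probability. This proves the first part of (a).

For a regular response, put $\Psi=\Omega^{(n-3)}$. By Eq.~(\ref{phisize}), the runs $j\ge1$ add $O(K^{-15/2}/N_c)$ to $V$, which is negligible. The definition of $K$ then gives
\begin{equation}
V\simeq\frac{f_m}{KN}\int\Psi'''^{\,2}dz+\frac{4A_0^2q_m}{K^7N_c}\int\Psi^2dz=\frac{f_m}{KN}\int\big(\Psi'''^{\,2}+\Psi^2\big)\,dz .
\end{equation}
Since $\int\psi=0$, we have $\int\psi g_1=O(K^{-2})$. The signal is thus
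\begin{equation}
t\int\psi g\,dy\simeq t\,\kappa a_mK^{-3/2}\int\Psi'''\,(z_+^{1/2}*G_\tau)\,dz .
\end{equation}
A uniformly vanishing change of $q$ alters neither leading term. The Cauchy--Schwarz inequality in Fourier space gives
\begin{equation}\label{cs}
\sup_\Psi\frac{\big[\int\Psi'''\,(z_+^{1/2}*G_\tau)\,dz\big]^2}{\int(\Psi'''^{\,2}+\Psi^2)\,dz}
=\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,\frac{\pi}{4}\,\frac{|k|^3|\hat G(\tau k)|^2}{1+k^6}=\frac{I(\tau)}4 ,
\end{equation}
where $\Psi$ ranges over the Sobolev space $H^3$. The maximum is reached for $\hat\Psi\propto(ik)^{3/2}\hat G(\tau k)/(1+k^6)$.

The functions $\Omega^{(n-3)}$ are dense in $H^3$, because a function orthogonal to all of them has its Fourier transform supported at $k=0$. We can therefore choose $\Omega$ so that $\langle D\rangle/\sqrt V\ge(1-\eta)\,t/\sigma_*$ in the limit. This completes (a).

\subsection{A loss that hides the kink}

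To prove (b), we build a small change of the losses that cancels the broad part of the signal.

Let $L$ have Fourier transform $1/(1+k^6)$, and put $L_K(u)=KL(Ku)$. Define $h=\omega\,(g*L_K)$, where the smooth cutoff $\omega(y)$ vanishes for $y\le m/2$ and equals one for $y\ge3m/4$. The function $L$ and its first three derivatives decay exponentially, and $g$ vanishes for $y<m-O(w)$. The cutoff therefore has an exponentially small effect.

The first term of Eq.~(\ref{gsplit}) contributes $\kappa a_mK^{-1/2}U(Ku)$ to $g-h$ and $\kappa a_mK^{5/2}W(Ku)$ to $h'''$. In the limit $Kw\to\tau$,
\begin{equation}\label{UW}
|\hat U|^2=\frac\pi4\,\frac{|k|^9|\hat G(\tau k)|^2}{(1+k^6)^2},\qquad
|\hat W|^2=\frac\pi4\,\frac{|k|^3|\hat G(\tau k)|^2}{(1+k^6)^2},\qquad
\|U\|_2^2+\|W\|_2^2=\frac{I(\tau)}4 .
\end{equation}
For the second term, $|k\hat g_1(k)|$ is bounded by a fixed square-integrable function. By dominated convergence, $g_1$ contributes $o(K^{-1})$ to $\|g-h\|_2$ and $o(K^2)$ to $\|h'''\|_2$. The same scaling gives $\|h''\|_2=O(K)$ and $\sup|h'''|=O(K^{5/2})$, while $g-h$ stays bounded on $y\le Y$.

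Now choose a smooth function $\gamma(x)$ with $0\le\gamma\le1$ and $\gamma(0)=1$, vanishing for $x\ge x_*$. Here $x_*<m$ is small and fixed. Put $H=\gamma S_0$. We seek $\nu(\Delta)$, supported on $[m/2,Y]$, such that
\begin{equation}
\int_0^\infty H(x)\,\nu(y-x)\,dx=h(y)\qquad\text{for } y\le Y .
\end{equation}
Both sides vanish for $y\le m/2$. Differentiating three times gives the equivalent Volterra equation
\begin{equation}
2A_0\,\nu(y)+\int_0^\infty H'''(x)\,\nu(y-x)\,dx=h'''(y).
\end{equation}
Its solution is $2A_0\nu=h'''+\Gamma*h'''$, where the resolvent kernel $\Gamma$ is smooth on $[0,Y]$ and independent of $K$. Since $\Gamma*h'''=\Gamma(0)h''+\Gamma'*h''$, we obtain
\begin{equation}\label{nu}
\|2A_0\nu-h'''\|_2=O(K),\qquad \sup|\nu|=O(K^{5/2}).
\end{equation}

The altered response is
\begin{equation}
\mu'(d\Delta|x)=\mu(d\Delta|x)-t\,\gamma(x)\,\nu(\Delta)\,d\Delta .
\end{equation}
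For $t=Z_0\sigma_*=O(K/\sqrt N)$ we have $t\sup|\nu|=O(\sqrt{K/N_c})\to0$. Thus $\mu'$ is nonnegative and regular, and its continuum tends uniformly to $q$, together with its $x$ derivatives.

Because $\gamma S_m=0$, the beta spectrum at $(t,\mu')$ is exactly $N[f+t(g-h)]$. For any calibration plan, the separation from $(0,\mu)$ is
\begin{equation}\label{chi}
\chi^2=t^2N\int\frac{(g-h)^2}{f}\,dy+t^2\sum_jN_j\,\gamma(x_j)^2\int\frac{\nu^2}{q(\Delta|x_j)}\,d\Delta .
\end{equation}
Only runs with $x_j<x_*$ contribute, and for them $q(\Delta|x_j)=q(\Delta|0)[1+O(x_*)]$. Both integrands concentrate at $m$. Equations (\ref{master}), (\ref{UW}) and (\ref{nu}) then give
\begin{equation}
\chi^2\le[1+O(x_*)+o(1)]\;t^2\kappa^2a_m^2\left[\frac{N\|U\|_2^2}{f_mK^2}+\frac{N_cK^4\|W\|_2^2}{4A_0^2q_m}\right]=[1+O(x_*)+o(1)]\,Z_0^2 .
\end{equation}

All Poisson means change by a relative amount that tends uniformly to zero. The log-likelihood ratio therefore has mean $\mp\chi^2/2+o(1)$ under the two hypotheses, variance $\chi^2+o(1)$, and vanishing higher cumulants. By the Neyman--Pearson lemma, no test has power above $\Phi(\sqrt{\chi^2}-Z_\alpha)+o(1)$. Taking $x_*$ small proves (b).

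\subsection{Consequences}

The optimal weight is concentrated within a few times $1/K$ of the kink. The plateau of $\mathcal R$ at low electron energy adds nothing at leading order.

Suppose that data and calibration are taken at fixed rates and share a fixed running time. Equation (\ref{law}) asks us to maximize $N^2N_c$. One third of the time should then go to calibration, whatever the two rates are within the range (\ref{limit}).

Even without calibration there is no floor, provided that bounds on $q$, $a$ and their $x$ derivatives are known. Take $w=0$, $n=4$ and $K=N^{1/7}$, and keep only the sum over decays in $D$. By Eq.~(\ref{parts}), its mean at $t=0$ is $O(K^{-4})$. Its standard deviation is also $O(K^{-4})$, while the signal is of order $tK^{-3/2}$. A sufficiently large multiple of $N^{-5/14}$ is therefore detected.

Conversely, take the same $K$ and $t=c\,N^{-5/14}$ in the construction of $\mu'$. Then $t\sup|\nu|=O(c)$ and $\chi^2=O(c^2)$, so Eq.~(\ref{pinsker}) excludes detection for small $c$. The exponent $5/14$ is thus optimal. It joins Eq.~(\ref{law}) at $N_c=N^{1/7}$.

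Finally, the statistic uses $S_0$ only through its Taylor coefficients at the endpoint. For a regular response, a relative error $e$ in the normalization shifts $\langle D\rangle$ by $O(eK^{-4})$. This is negligible against $\sqrt V\sim K^{-7/2}N_c^{-1/2}$ when $e=O(N_c^{-1/2})$. If $q$ is also smooth in $\Delta$ near $m$, every term of Eq.~(\ref{parts}) is $O(K^{-n})$. Smooth errors in $A(x)$ then leave the distribution of $Z$ at $t=0$ unchanged in the limit.

\section{Rhenium 187 beta decay and sterile neutrino mixing}

For $^{187}$Re, $Q=2.469$ keV and the $p$-wave dominates \cite{dv}. The factor $A$ is constant to within about 5\%, so we take $S_0=3x^2/Q^3$. As a benchmark we use a deliberately poor response, independent of $x$. Half of the electrons stay in a narrow peak and the others have uniformly distributed losses:
\begin{equation}\label{bench}
a=\frac12,\qquad q=\frac1{2Q}.
\end{equation}
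With $\xi=m/Q$, we have $Qf_m=\xi^2(3+\xi)/2$, and Eq.~(\ref{law}) gives
\begin{equation}
C=1.56\,(3+\xi)^{1/3}\,\xi^{-5/6}.
\end{equation}
For $m=1$, $1.5$ and $2$ keV, $C=5.0$, $3.6$ and $2.9$.

Equation (\ref{law}) is asymptotic. To see what is achieved at finite statistics, we evaluate the exact formulas (\ref{exact}) for a simple weight. Set $Q=1$ and $m=1/2$, for which $C=4.21$. Then
\begin{equation}
f=\tfrac32y^2+\tfrac12y^3,\qquad
g=\sqrt{u(1+u)}\,\big(\tfrac34+2u+\tfrac12u^2\big)=\sqrt u\,\big(\tfrac34+\tfrac{19}8u+\tfrac{45}{32}u^2+\tfrac3{64}u^3+\dots\big).
\end{equation}
Let $\psi$ be the Legendre polynomial $P_n(z)$, with $n\ge3$, on the window $|z|\le1$. Here $z=(y-y_c)/\delta$ and $\delta=1/4$, and the kink lies at $z_0=\cos\vartheta$.

In this case $\varphi$ is $-6$ times the third antiderivative of $\psi$, and it vanishes outside the window. The Legendre recurrences give
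\begin{align}
V_1=\int\psi^2f\,dy&=\frac{2\delta}{2n+1}\left[f(y_c)+\frac{\delta^2f''(y_c)}2\,\frac{2n^2+2n-1}{(2n-1)(2n+3)}\right],\\
V_2=\int\varphi^2d\mu&=\frac{720\,\delta^7}{\prod_{j=-3}^{3}(2n+1+2j)} .
\end{align}
The signal $B=\int\psi g$ is obtained term by term from the moments $J_\lambda(n)=\int_{z_0}^1(z-z_0)^\lambda P_n(z)\,dz$, which obey
\begin{equation}
J_{-1/2}(n)=\frac{\sqrt2\,\sin[(n+\frac12)\vartheta]}{n+\frac12},\qquad
J_\lambda(n)=\frac{\lambda\,[J_{\lambda-1}(n-1)-J_{\lambda-1}(n+1)]}{2n+1}.
\end{equation}
The error on $t$ is $\sigma=(V_1/N+V_2/N_c)^{1/2}/|B|$. Two cases are:
\begin{center}
\begin{tabular}{ccccc|ccccc}
\hline
$n$&$z_0$&$V_1$&$V_2$&$|B|$&$N$&$N_c$&$\sigma$&$\sigma_*$&$N_c^{-1/2}$\\
\hline
4&0.2&0.0232&$2.17\times10^{-8}$&$3.26\times10^{-3}$&$10^{15}$&$10^{9}$&$2.1\times10^{-6}$&$1.3\times10^{-6}$&$3.2\times10^{-5}$\\
7&0.3&0.0125&$3.36\times10^{-10}$&$1.17\times10^{-3}$&$10^{18}$&$10^{11}$&$1.1\times10^{-7}$&$6.2\times10^{-8}$&$3.2\times10^{-6}$\\
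\hline
\end{tabular}
\end{center}

These unoptimized weights come within a factor of two of $\sigma_*$. Their errors are about 15 and 30 times smaller than $N_c^{-1/2}$. The benchmark is used only to evaluate $\sigma$: the mean of $D$ at $t=0$ vanishes for every $x$-independent loss distribution. At the benchmark, the weight with $n=7$ is also exactly blind to an unknown cubic shape factor, since $f$ then remains a polynomial of degree six.

\section{Tritium beta decay and sterile neutrino mixing}

For Tritium, $Q=18.6$ keV. To good accuracy $A\propto E_e^2/[1-\exp(-4\pi\alpha_{\rm em}E_e/p_e)]$, and the normalization gives $A_0\simeq5.6/Q^3$. With the benchmark (\ref{bench}), Eqs.~(\ref{master}) and (\ref{law}) give:
\begin{center}
\begin{tabular}{ccccc}
\hline
$m$ (keV)&$Q\,S_0(m)$&$Q\,f_m$&$QK\,(N_c/N)^{1/6}$&$C$\\
\hline
4.65&0.31&0.17&2.7&6.5\\
9.3&1.03&0.61&2.2&4.2\\
13.95&1.77&1.16&1.9&3.7\\
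\hline
\end{tabular}
\end{center}

For $m=9.3$ keV, $N=10^{15}$ and $N_c=10^9$, the leading-order error is $1.3\times10^{-6}$ and $1/K\simeq0.9$ keV. The resolution requirement is mild. For a peak of standard deviation $w$,
\begin{equation}
I(\tau)=I(0)-\tau^2\ln(1/\tau)+O(\tau^2),\qquad \tau=Kw .
\end{equation}
A full width of 300 eV at half maximum then raises $\sigma_*$ by only a few per cent.

At $m=Q/2$ the constant $C$ is nearly the same as for the parabolic spectrum, so the examples of Section V indicate what is possible for Tritium. The second one corresponds to a 90\% sensitivity of $1.4\times10^{-7}$ in the convention of Ref.~\cite{wave}. The best wavelet value for the same $N$ is $4\times10^{-7}$, with ideal resolution and only smooth distortions. The comparison is indicative, since our example uses a parabolic spectrum and an additional calibration sample.

The DM range remains demanding. The value $t=10^{-8}$ was associated in Ref.~\cite{dv} with $10^{14}$--$10^{15}$ events. Solving Eq.~(\ref{law}) for $N$ gives
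\begin{equation}
N=\frac{(Z_0\,C/t)^3}{\sqrt{N_c}} .
\end{equation}
For $Z_0=1.64$, $C=4.2$ and $N_c=10^{12}$, this is $N\simeq3\times10^{20}$. By statement (b), a substantially smaller sample requires further knowledge of the losses.

\section{Conclusions}

We have determined the sensitivity of Rhenium and Tritium beta decay to a keV sterile neutrino when the shape of the energy losses is unknown. The counting estimate $N>1/\mathcal R^2$ is replaced by
\begin{equation}
N^{2/3}N_c^{1/3}>\frac{Z_0^2\,C^2}{\tan^4\zeta},
\end{equation}
with $C$ given in Eq.~(\ref{law}). In the limit (\ref{limit}) and for a narrow peak, this condition is both necessary and sufficient for an expected significance $Z_0$. Equation (\ref{master}) extends it to finite resolution.

The calibration sample can be far smaller than the data: reducing it by a factor of a million raises the error by a factor of ten. At leading order, the only features of the response that matter are the peak, the rate at the kink, and the probability that an endpoint electron loses an energy close to $m$.

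The result has definite limits. It applies to a fixed trial mass, so a scan needs a look-elsewhere correction. The calibration electrons must reproduce the positions and directions of the beta electrons. Final-state excitations, radiative corrections and environmental fine structure are not seen by the calibration. They can be included in $S_0$ in the exact identity (\ref{exact}), but Eq.~(\ref{law}) was derived without them. Pile-up and backgrounds are not treated. A response that varies strongly with the incident energy will delay the approach to the limit.

Our numbers are therefore benchmarks and not a forecast for TRISTAN. Within the stated model, they show that unknown energy losses do not bound the accessible mixing, and they give the calibration that a target mixing requires.

\end{document}
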